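\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\div{\mathrm{div}\,}
\def\supp{\mathrm{supp}\,}
\def\dist{\mathrm{dist}}
\def\orho{\overline\rho}
\def\urho{\underline\rho}
\def\op{\overline p}
\def\up{\underline p}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{The geometry of the Hele-Shaw limit without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible limit of the porous medium equation with a drift, a source of arbitrary sign, and possibly an injection boundary. The congested region can then advance, recede, and advance again into the density it has left behind. We prove a comparison principle for viscosity solutions of the resulting free boundary problem. It follows that the motion law characterizes the limit, that density and pressure converge pointwise almost everywhere, and that the free boundary has measure zero wherever the effective source does not vanish. For $BV$ data we also show that the congested region has locally finite perimeter there at almost every time, and that the motion law holds as an identity between measures with a rectifiable interface. This answers questions of Kim, Po\v z\'ar and Woodhouse and of Guillen, Kim and Mellet, and applies to tumor growth with nutrient and cell death.
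\end{abstract}

\maketitle

\section{Introduction}

The porous medium equation with drift and source,
\begin{equation}\label{eq:pme}
\pa_t\rho_m+\div(\rho_m b)=\Delta p_m+\lambda(x,t,p_m)\rho_m,\qquad p_m=\rho_m^m,
\end{equation}
describes a population which is carried by a velocity field $b$, grows or dies at the rate $\lambda$, and resists compression. We pose it in $\Omega=\RR^n\setminus K$ with the injection condition $p_m=f>0$ on $\pa K$. The set $K$ may be empty. (The more common pressure $\frac m{m-1}\rho_m^{m-1}$ has the same limit as $p_m$.) Letting $m\to\infty$ leads to
\begin{equation}\label{eq:weak}
\pa_t\rho+\div(\rho b)=\Delta p+\lambda(x,t,p)\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,
\end{equation}
a model for tumor growth \cite{PQV} and for congested crowds \cite{MRS}. The derivation of \eqref{eq:weak} is well understood, whatever the signs of the coefficients \cite{PQV,DP,GKM,DS,Ig}.

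The weak formulation says little about the shape and motion of the congested region. Set
$$D_t=\pa_t+b\cdot\na,\qquad F=\lambda-\div b .$$
Formally, \eqref{eq:weak} is the free boundary problem
\begin{equation}\label{eq:fb}
\begin{cases}
-\Delta p=F&\text{in }\{p>0\},\\
D_t\rho=F\rho&\text{in }\{p=0\},\\
(1-\rho^E)(V-b\cdot\nu)=|\na p|&\text{on }\pa\{p>0\},
\end{cases}
\end{equation}
where $\nu$ and $V$ are the outer normal and the normal velocity of $\{p>0\}$, and $\rho^E$ is the trace of the density from outside.

\medskip

When $F$ is positive, a streamline that enters the congested region never leaves it, so $\rho^E$ is determined in advance by the initial data. The geometric theory of \eqref{eq:fb} rests on this monotonicity. Viscosity solutions were introduced for the Hele-Shaw problem in \cite{K}, and were shown to describe the limit $m\to\infty$ in \cite{AKY,KP,KPW}. For the convergence and regularity of free boundaries under such sign conditions, see \cite{MPQ,TZ,CJK,CKM}. Removing the assumption $F>0$ is the first open problem listed by Kim, Po\v z\'ar and Woodhouse \cite{KPW}.

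When $F$ changes sign, the front can recede. On a receding front $\rho^E=1$, and the last equation in \eqref{eq:fb} becomes $|\na p|=0$, which says nothing about $V$. The external density is now part of the unknown. It records the past of the interface, and it can be discontinuous wherever the front has turned back. For $b=0$, Guillen, Kim and Mellet \cite{GKM} showed that the limit pressure solves an obstacle problem at each time, and that the limit can be compared with smooth expanding and contracting barriers. They left three questions open:
\begin{enumerate}
\item Is there a viscosity solution theory for \eqref{eq:fb}, and does it single out the weak solution?
\item Does the boundary of the saturated region $\{\rho=1\}$ have measure zero?
\item Is there enough regularity to justify the formal computation in which the singular part of $\pa_t\rho$ is $|\na p|$ times surface measure?
\end{enumerate}
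The recent paper \cite{CKM} still describes the regularity of the free boundary for a sign-changing source as largely open. A comparison principle allowing negative velocities is proved in \cite{TuZ}, but for laws $V=V(x,\na p)$, which have no memory.

\medskip

We answer these questions in every dimension, allowing a drift and a pressure-dependent source, with no sign condition. The answer to the first and third is yes. The answer to the second is yes in the set where $F(x,t,0)\neq0$, and this restriction cannot be dropped. In the same set we prove that the congested region has finite perimeter. In \cite{KPW} this required both $F>0$ and a gap between $\rho^E$ and $1$, and there is no such gap on a receding front.

As in \cite{KP,KPW}, we first compare strictly ordered solutions and then use $L^1$ stability. The set along which we double the variables is modeled on the space-time convolutions of \cite{K,KP}. The new feature is that we only try to keep the two congested \emph{sets} apart. As long as they are apart, the ordering of the densities follows by tracing pairs of streamlines back to their last exit. At a first contact, a single number then separates the two external densities, however irregular they are. The strict ordering of the sources gives a Hopf-type bound which does not depend on their sign, and this rules out contact along a receding front.

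The regularity comes from the term that is usually discarded when Kato's inequality is used to bound the density in $BV$. We show that this term survives in the limit and controls the geometric quantity of Sternberg and Zumbrun \cite{SZ}. As in the theory of stable solutions \cite{CFRS}, that quantity and the Laplacian together control the Hessian. A vector field interpolating between $\na|\na p|$ and $\na p/|\na p|$ then yields the perimeter bound, on advancing and receding fronts at once.

\medskip

The paper is organized as follows. Section 2 contains the definitions and main results. In Section 3 we show that the half-relaxed limits of \eqref{eq:pme} are sub- and supersolutions. Section 4 proves the strict comparison principle, from which we derive uniqueness and convergence in Section 5. Section 6 treats regularity, and Appendix A the tumor growth model.

\section{Notations and main results}

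\subsection{Assumptions}
We write $Q=\Omega\times(0,\infty)$, $z=(x,t)$ and $F_0(z)=F(z,0)$. The time slice of a set $A$ is $A_t$. A \emph{backward neighborhood} of $z_0$ is the intersection of a neighborhood of $z_0$ with $\{t\le t_0\}$.

\begin{assumption}\label{ass:coef}
The set $K$ is empty or is the closure of a smooth bounded open set. The field $b$ is bounded and Lipschitz, and vanishes on $\pa K$. The functions $\lambda$ and $\div b$ are bounded, Lipschitz in $(x,p)$ and uniformly H\"older in $t$, and $\lambda$ is nonincreasing in $p$. The function $f$ is bounded and Lipschitz, with $\inf f>0$.
\end{assumption}

We fix $\Lambda>0$ with $|F|\le\Lambda$, and a Lipschitz constant $L>0$ for $b$ and for $F$ in $(x,p)$. We use the half-relaxed limits
$$\limsup\nolimits^*u_m(z)=\limsup_{m\to\infty,\ z'\to z}u_m(z'),\qquad \liminf\nolimits_*u_m(z)=\liminf_{m\to\infty,\ z'\to z}u_m(z').$$

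\begin{assumption}\label{ass:init}
The function $\rho_0:\Omega\to[0,1]$ has bounded support and equals $1$ near $K$. Its essential lower and upper semicontinuous envelopes $\rho_{0*}$ and $\rho_0^*$ agree a.e. The initial data $\rho_m^0\ge0$ of \eqref{eq:pme} are continuous and supported in a fixed ball, and
$$\rho_{0*}\le\liminf\nolimits_*\rho^0_m\le\limsup\nolimits^*\rho_m^0\le\rho_0^*.$$
The pressures $p_m^0=(\rho_m^0)^m$ are uniformly bounded. On $\pa K$, they and both of their half-relaxed limits equal $f(\cdot,0)$.
\end{assumption}

Thus $\rho_0$ is any Riemann integrable density that is saturated near $K$. It may be saturated in regions where the pressure vanishes. Let $\pi$ be a bounded Lipschitz extension of $f(\cdot,0)$, smooth in $\Omega$, with $\inf\pi>0$ (take $\pi=1$ if $K=\emptyset$). If $\rho_0$ is extended by $1$ in $K$ and $\eta_{1/m}$ is a mollifier, an admissible choice for large $m$ is
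\begin{equation}\label{eq:moll}
\rho_m^0=\pi^{1/m}\,(\rho_0*\eta_{1/m}).
\end{equation}

A \emph{streamline} is a solution of $X'=b(X,t)$ in $\Omega$. It never reaches $\pa K$. Along a given streamline we write
$$u[t]=u(X(t),t),\qquad I(s,t)=\exp\int_s^tF_0[\tau]\,d\tau .$$

\subsection{Viscosity solutions}
We consider pairs $(\rho,p)$ defined everywhere in $\overline Q$, with $0\le\rho\le1$, $p\ge0$, $p(1-\rho)=0$, and $p$ bounded on bounded time intervals. The three conditions in each part below correspond to the three lines of \eqref{eq:fb}. In (S3) and (T3), $z_0\in Q$, and $\vphi$ is smooth near $z_0$ with $\vphi(z_0)=0$ and $\na\vphi(z_0)\ne0$.

\begin{definition}\label{def:visc}
An upper semicontinuous pair, with bounded support on bounded time intervals, is a \emph{subsolution} if:
\begin{itemize}
\item[(S1)] For each $t>0$, $-\Delta p(\cdot,t)\le F(\cdot,t,p)$ in the viscosity sense at all points of $\Omega$ where $p>0$.
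\item[(S2)] If $0\le t_1<t_2$ and $p=0$ in $U\cap\{t<t_2\}$, where $U$ is a neighborhood of the streamline segment over $[t_1,t_2]$, then $\rho[t_2]\le\rho[t_1]I(t_1,t_2)$.
\item[(S3)] Suppose that $\rho(z_0)=1$ and that, in a backward neighborhood of $z_0$, $p\le\vphi_+$ and $\rho\le a<1$ on $\{\vphi<0\}$. Then $(1-a)D_t\vphi\le|\na\vphi|^2$ at $z_0$.
\end{itemize}
A lower semicontinuous pair is a \emph{supersolution} if:
\begin{itemize}
\item[(T1)] For each $t>0$, $-\Delta p(\cdot,t)\ge F(\cdot,t,p)$ in the viscosity sense at all points of $\Omega$ where $p>0$.
\item[(T2)] Along every streamline, for $0\le t_1<t_2$,
$$\rho[t_2]\ge\min\Big\{\rho[t_1]I(t_1,t_2),\ \min_{t_1\le s\le t_2}I(s,t_2)\Big\}.$$
Moreover $p[t_2]>0$ if $F_0>0$ on the segment and $\rho[t_1]I(t_1,t_2)>1$.
\item[(T3)] If $p(z_0)=0$ and $p\ge\vphi$ in a backward neighborhood of $z_0$, then $(1-\rho)D_t\vphi\ge|\na\vphi|^2$ at $z_0$.
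\end{itemize}
A subsolution \emph{has data} $(\rho_0,f)$ if $\rho(\cdot,0)\le\rho_0^*$ and $p\le f$ on $\pa K$. A supersolution has these data if $\rho(\cdot,0)\ge\rho_{0*}$ and $p\ge f$ on $\pa K$. A \emph{viscosity solution} is a pair which lies a.e.\ below a subsolution and a.e.\ above a supersolution with the given data.
\end{definition}

The minimum in (T2) is the solution of $\theta'=F_0\theta$ held under the ceiling $1$. In particular
\begin{equation}\label{eq:nodrop}
\rho[t_2]\ge\rho[t_1]\,e^{-\Lambda(t_2-t_1)}
\end{equation}
for every supersolution. Our notion of solution includes the usual one, in which the two envelopes of a pair are a subsolution and a supersolution.

\begin{theorem}[Comparison]\label{thm:cp}
Under Assumptions \ref{ass:coef} and \ref{ass:init}, let $(\rho_1,p_1)$ be a subsolution and $(\rho_2,p_2)$ a supersolution with data $(\rho_0,f)$. Then $\rho_1(\cdot,t)\le\rho_2(\cdot,t)$ a.e.\ for every $t>0$, and $p_1\le p_2$ a.e.\ in $Q$. In particular there is at most one viscosity solution, up to null sets.
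\end{theorem}

\subsection{Convergence and the saturated region}
Let $\orho,\op$ and $\urho,\up$ be the upper and lower half-relaxed limits of the solutions of \eqref{eq:pme}. We define
$$\Sigma=\{\orho=1\},\qquad \cP=\{\up>0\},\qquad\Gamma=\Sigma\setminus\cP .$$
The set $\Sigma$ is closed, $\cP\subset\Sigma$ is relatively open, and $\Gamma$ contains the free boundaries of both.

\begin{theorem}[Convergence]\label{thm:conv}
Under Assumptions \ref{ass:coef} and \ref{ass:init}, we have $\orho=\urho$ and $\op=\up$ a.e.\ in $Q$. The common value $(\rho,p)$ is the unique viscosity solution, and it solves \eqref{eq:weak} in the sense of distributions. Moreover:
\begin{itemize}
\item[(a)] For a.e.\ $t$, $p_m(\cdot,t)\to p(\cdot,t)$ locally uniformly in $\Omega\setminus\Gamma_t$, and $p(\cdot,t)$ is a classical solution of $-\Delta p=F$ in $\cP_t$.
\item[(b)] At every point, $\orho$ equals the essential upper envelope $\rho^*$ of $\rho$. At every point $(X(t),t)\notin\Sigma$,
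$$\rho^*[t]=\begin{cases}I(\tau,t)&\text{if $\tau<t$ is the last time at which the streamline was in }\Sigma,\\ \rho_0^*(X(0))\,I(0,t)&\text{if there is no such time.}\end{cases}$$
\item[(c)] The set $\Gamma\cap\{F_0\ne0\}$ has Lebesgue measure zero.
\end{itemize}
\end{theorem}

By (b), the hypographs of $\rho_m$ converge locally in Hausdorff distance to that of $\rho^*$. In particular $z\in\Sigma$ if and only if $\rho_m(z_m)\to1$ for some $z_m\to z$. When $b=0$ and $\lambda=\lambda(x,t)$, the pair $(\rho,p)$ is the weak solution of \cite{GKM} (see the end of Section \ref{sec:proofcp}).

\subsection{Velocity law and perimeter}

\begin{theorem}[Regularity]\label{thm:reg}
Assume in addition that $\rho_0\in BV(\Omega)$. Let $B\Subset\Omega$ be a ball.
\begin{itemize}
\item[(a)] For a.e.\ $t$ we have $\na p(\cdot,t)\in SBV_{loc}(\Omega)$, and $\int_0^T|D^2p(\cdot,t)|(B)\,dt<\infty$ for all $T$. The jump set $J_t\subset\Gamma_t$ of $\na p(\cdot,t)$ is countably $(n-1)$-rectifiable. Denoting the jump by $[\na p]$, we have
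\begin{equation}\label{eq:law}
D_t\rho=F_0\,\rho\,\chi_{\{p=0\}}+\big|[\na p]\big|\,\cH^{n-1}\llcorner J_t\;dt\qquad\text{in }\mathcal D'(Q).
\end{equation}
\item[(b)] If $F_0$ does not vanish on $\overline B\times[t_1,t_2]$, then
$$\int_{t_1}^{t_2}\mathrm{Per}\big(\{p(\cdot,t)>0\};B\big)\,dt=\int_{t_1}^{t_2}\mathrm{Per}(\Sigma_t;B)\,dt<\infty .$$
\end{itemize}
\end{theorem}

Identity \eqref{eq:law} is the form of the motion law obtained heuristically in \cite[Section 2.4]{GKM}. Theorem \ref{thm:reg} is measure theoretic: we do not claim that the interface is smooth, or that its perimeter is finite at every time.

The condition $F_0\ne0$ is needed in the statements about $\Sigma$. If $b=0$, $\lambda=0$ and $K=\emptyset$, a smooth $\rho_0$ is a stationary solution with $p=0$, and $\{\rho_0=1\}$ can be any compact set.

\section{The half-relaxed limits}\label{sec:limits}

\begin{proposition}\label{prop:half}
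The pair $(\orho,\op)$ is a subsolution and $(\urho,\up)$ is a supersolution with data $(\rho_0,f)$. Moreover $\up(x,0)>0$ at every $x\in\Omega$ where $\liminf_*p_m^0>0$ and $F_0(x,0)>0$.
\end{proposition}

\subsection{Preliminaries and the elliptic conditions}
We use the following standard facts for fixed $m$ (see \cite{V}, and \cite[Section 2]{KPW}, \cite[Section 2]{TZ} for the drift). Equation \eqref{eq:pme} has a unique bounded continuous weak solution, and the comparison principle holds. This solution is the locally uniform limit of the positive classical solutions obtained by adding a small constant to the initial and boundary values of the density.

The function $\Lambda(R(t)^2-|x|^2)_+$ with $R'=2\Lambda R+\|b\|_\infty$ is a supersolution of the equation for $\frac m{m-1}\rho_m^{m-1}$. Hence $p_m$ and its support are bounded uniformly in $m$ on bounded time intervals. It follows that both limit pairs satisfy $\rho\le1$ and $p(1-\rho)=0$.

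In the rest of this section we replace $\rho_m$ by a positive classical solution so close to it that the half-relaxed limits are unchanged. We write
$$\cL_m[u]=D_tu-\Delta u^m-F(\cdot,u^m)\,u .$$
Then $\rho_m$ cannot touch $u$ from below for the first time at a point where $\cL_m[u]>0$, nor from above at a point where $\cL_m[u]<0$. Strict inequalities for the half-relaxed limits on a compact set persist for $\rho_m$ and $p_m$ in a neighborhood of it when $m$ is large. In particular, every cylinder below can be prolonged slightly in time, and we do so without comment.

Suppose that $\op(\cdot,t_0)-\vphi$ has a strict local maximum at $x_0$, with $\op(z_0)>0$. Along a subsequence, $p_m-\vphi-(t-t_0)^2/\kappa$ has local maximum points $z_m$ such that $z_m\to z_0$ and $p_m(z_m)\to\op(z_0)$ as $m\to\infty$ and then $\kappa\to0$. For fixed $\kappa$ we have $D_t\rho_m=D_tp_m/(m\rho_m^{m-1})=O(1/m)$ at $z_m$. Hence $-\Delta\vphi\le F(z_0,\op(z_0))$, which is (S1). The proof of (T1) is the same.

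\subsection{Two barriers}
In the next two lemmas $\xi$ is a smooth function on a compact set, and $m$ is large.

\begin{lemma}\label{lem:above}
Let $0<a<1$, $\gamma>0$ and $N=2\Lambda/\gamma$. Suppose that
$$D_t\xi\ge\frac{|\na\xi|^2}{1-a}+\gamma,\qquad a+N\xi>0,\qquad\text{and}\quad-\Delta\xi\ge5\Lambda\ \text{ where }\xi\ge0 .$$
Then there are $u_m$ with $\cL_m[u_m]>0$ such that $u_m=a+N\xi$ where $\xi\le0$, $u_m\ge a$ where $\xi\ge0$, and $u_m^m\to\xi_+$ uniformly.
\end{lemma}

\begin{proof}
Let $k=1/(1-a)$ and $u_m=G(\xi)$, where $G(\xi)=a+N\xi$ for $\xi\le0$ and
$$(G^m)'=k(G-a)+Nma^{m-1}\quad\text{for }\xi\ge0,\qquad G(0)=a .$$
The function $G$ is $C^1$ and piecewise smooth, which is enough for comparison. For $\xi\ge0$,
$$\xi=\int_a^G\frac{ms^{m-1}\,ds}{k(s-a)+Nma^{m-1}} .$$
The interval $[a,1-\eta]$ contributes $O(m^2(1-\eta)^m)$. On the rest of the range the denominator is $1+O(\eta)+o(1)$ as long as $G^m$ is bounded. Thus $G^m\to\xi_+$ uniformly on the range of $\xi$, and $G\le2$.

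Where $\xi\le0$ we have $\Delta u_m^m\to0$ uniformly, so $\cL_m[u_m]\ge N\gamma-\Lambda-o(1)>0$. Where $\xi\ge0$,
$$\cL_m[u_m]=G'\,(D_t\xi-k|\na\xi|^2)-(G^m)'\Delta\xi-FG\ \ge\ \gamma G'+5\Lambda(G^m)'-\Lambda G .$$
If $G\le(1+a)/2$, then $k(G-a)\ge Nm(G^{m-1}-a^{m-1})$, so $G'\ge N$. Otherwise $(G^m)'\ge1/2$. In both cases the right hand side is positive.
\end{proof}

\begin{lemma}\label{lem:below}
Let $a<a_1$ with $0\le a_1<1$. Suppose that $(1-a)D_t\xi\le|\na\xi|^2$ and $(a_1-a)\Delta\xi>2\Lambda(1-a)$. Then there are $u_m$, defined on $\{\xi\ge0\}$, such that $\cL_m[u_m]<0$ where $\xi>0$, $u_m=a_1$ where $\xi=0$, and $u_m^m\to\xi$ uniformly.
\end{lemma}

\begin{proof}
Take $u_m=G(\xi)$ with $(G^m)'=k(G-a)$, $G(0)=a_1$ and $k=1/(1-a)$. As above, $G^m\to\xi$, and $\cL_m[u_m]\le-k(a_1-a)\Delta\xi+2\Lambda<0$.
\end{proof}

\subsection{The velocity law and the data}

\emph{Proof of (S3).} Suppose that the hypotheses hold with a constant $a_0<1$, but $(1-a_0)D_t\vphi>|\na\vphi|^2$ at $z_0$. Choose $a\in(a_0,1)$ and $\kappa>1$ with $(1-a)D_t\vphi>\kappa|\na\vphi|^2$ at $z_0$, and set
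$$\xi=\kappa\vphi-M\vphi^2+|z-z_0|^2-\eta .$$
For $M$ large, Lemma \ref{lem:above} applies near $z_0$ with some $\gamma>0$. Take a small backward cylinder at $z_0$, and then $\eta>0$ small, so that $a+N\xi>a_0$ in the cylinder and $|z-z_0|^2>\eta$ on its parabolic boundary. On this boundary, $\op\le\vphi<\xi$ where $\vphi\ge0$, and $\orho\le a_0$ where $\vphi<0$. Hence $\rho_m\le u_m$ in the cylinder. Since $\xi(z_0)<0$, we get $\orho(z_0)<1$, a contradiction.

\emph{Proof of (T3).} Let $a_0=\urho(z_0)$ and suppose that $(1-a_0)D_t\vphi<|\na\vphi|^2$ at $z_0$. Choose $a<a_0$ and $\kappa\in(0,1)$ with $(1-a)D_t\vphi<\kappa|\na\vphi|^2$ at $z_0$. Take $a_1\in(a_+,a_0)$ if $a_0>0$, and $a_1=0$ otherwise. Then $\rho_m>a_1$ near $z_0$ for large $m$. For $M$ large, Lemma \ref{lem:below} applies near $z_0$ to
$$\xi=\kappa\vphi+M\vphi^2-|z-z_0|^2+\eta .$$
On the parabolic boundary of a small backward cylinder, and for small $\eta$, the inequality $\xi\ge0$ forces $\vphi>0$ and $\xi<\vphi\le\up$. Hence $\rho_m\ge u_m$ on $\{\xi\ge0\}$, and $\up(z_0)\ge\eta$, a contradiction.

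\emph{The boundary condition.} Let $x_0\in\pa K$ and $t_0\ge0$. Take a ball $B_\ell(x_*)\subset K$ whose closure meets $\pa K$ only at $x_0$, and let $\psi=\ell^{-n}-|x-x_*|^{-n}$. Then $\psi>0$ in $\overline\Omega\setminus\{x_0\}$, $\na\psi\ne0$ and $\Delta\psi<0$. Set
$$\xi^\pm=f(z_0)\pm\big(2\eta+C(t-t_0)^2+C'\psi\big).$$
We work in the part of a small cylinder around $z_0$ that lies in $\overline Q$. We take it so small that the boundary values of $p_m$, and its initial values if $t_0=0$, are within $\eta$ of $f(z_0)$. Choose $C$ and then $C'$ large. Then $(\xi^+)^{1/m}$ is an upper barrier, and Lemma \ref{lem:below} with $a=-1$, $a_1=0$ turns $\xi^-$ into a lower barrier. Letting $\eta\to0$ gives $\op(z_0)=\up(z_0)=f(z_0)$.

\medskip

The next lemma expresses the finite speed of propagation. It is important that $\tau$ does not depend on $\ell$.

\begin{lemma}\label{lem:speed}
Given $0\le a_0<a<1$ and $P\ge1$, there is $\tau>0$ with the following property. Consider a tube $\{|x-X(t)|\le\ell,\ t_1\le t\le t_2\}\subset\Omega\times[0,\infty)$ with $\ell\le1$ and $t_2-t_1\le\tau$. Suppose that $\op\le P\ell^2$ in the tube, and that on its bottom either $\orho\le a_0$, or $t_1=0$ and $\rho_0^*\le a_0$. Then $\orho[t]\le a$ for $t_1\le t\le t_2$.
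\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty(\overline B_1)$ with $\psi\ge\psi(0)=-1$, $\psi>P$ on $\pa B_1$, and $-\Delta\psi\ge5\Lambda$ where $\psi\ge-1/2$. One can take a large multiple of $2^n-|x|^{-n}$ and modify it where it is below $-1/2$. For $t_1\le t\le t_1+2\tau$, set
$$\xi=\ell^2\Big[\psi\Big(\frac{x-X(t)}\ell\Big)+\frac{t-t_1}{4\tau}\Big].$$
Then $D_t\xi\ge\ell^2(\frac1{4\tau}-C)$ and $|\na\xi|^2\le C\ell^2$. For small $\tau$, Lemma \ref{lem:above} applies with $\gamma=\ell^2/(8\tau)$, and $a+N\xi\ge a-16\Lambda\tau>a_0$. So $\rho_m\le u_m$ in the tube. Since $\xi<0$ on the streamline, the claim follows.
\end{proof}

Taking $t_1=0$, $\ell$ small and $P$ large gives $\orho(\cdot,0)\le\rho_0^*$.

\subsection{The transport conditions}

\emph{Proof of (S2).} We begin with three facts about a segment near which $\op=0$.

(i) \emph{The inequality holds on every closed interval on which $\orho[t]<1$.} Indeed, $\rho_m\le1-\eta$ in a thin tube. Let
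$$u=\theta(t)\big(1+Ce^{2Lt}|x-X(t)|^2\big),\qquad\theta'=(F_0[t]+\gamma)\theta,$$
with $\theta$ initially above $\orho$ and $C$ so large that $u\ge1$ on the side of the tube. At a first touching point $u\le1-\eta$, so $\Delta u^m=o(1)$ and $\cL_m[u]\ge\gamma u/2-o(1)>0$. Thus $\orho[t]\le\theta(t)$, and we let $\gamma\to0$.

(ii) \emph{If $\orho[t]\le a<1$, then $\orho<1$ on the segment for a further time $\tau(a)$.} This is Lemma \ref{lem:speed} with $P=1$ and $\ell$ small.

(iii) \emph{If $t_0>0$ and $F_0[t_0]<0$, then $\orho[t_0]<1$.} Let $F_0\le-c_0<0$ near this point, and fix $c>0$ with $(2n+1)c<c_0/4$. For $\sigma$ small and $t_0-2\sigma\le t\le t_0+\sigma$, and for any streamline $Y$ close to $X$, define $u$ by
$$u^m=\theta(t)^m+c|x-Y(t)|^2,\qquad\theta(t)=1-c(t-t_0+\sigma).$$
Then $1/2\le u\le2$ and $D_tu\ge-c-2Lu/m$, so $\cL_m[u]\ge c_0/2-(2n+1)c-4L/m>0$. On the bottom of a small tube around $Y$ we have $u^m\to\infty$. On its side $p_m\to0$, while $u^m$ is bounded below. Hence $\rho_m(Y(t),t)\le\theta(t)$ for large $m$, uniformly in $Y$, and $\orho[t_0]\le1-c\sigma$.

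Now take a segment as in (S2), and let $t_1<t'<t_2$. Let $\theta(t)=cI(t_1,t)$, where $c>\orho[t_1]$ is such that $1$ is a regular value of $\theta$. By Sard's lemma almost every $c$ has this property. We claim that $\orho[t']\le\theta(t')$, and we may assume $\theta(t')<1$. Let $t_3$ be the last time in $[t_1,t']$ at which $\theta\ge1$, or $t_3=t_1$ if there is none. If $t_3>t_1$, then $\theta(t_3)=1$ and $F_0[t_3]<0$, so (iii) applies. In every case $\orho[t_3]<\theta(t_3)$, and $\theta\le1$ on $[t_3,t']$. Hence $\orho[t_3]I(t_3,t)\le a<1$ on this interval. Using (ii) and (i) in steps of length $\tau(a)$ proves the claim. Therefore $\orho[t']\le\orho[t_1]I(t_1,t')$.

To reach $t_2$, suppose that $\orho[t_1]I(t_1,t_2)<a_0<a<1$. The inequality just proved, applied to nearby streamlines, gives $\orho\le a_0$ at all points near $(X(t_2),t_2)$ with $t<t_2$. Lemma \ref{lem:speed}, started just before $t_2$ with $P$ large, gives $\orho[t_2]\le a$. This proves (S2).

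\medskip

\emph{Proof of (T2).} We use a Barenblatt-type barrier along the streamline, as in \cite{KPW}. Let $0<\theta_1<\urho[t_1]$ and $h(t)=F_0[t]-\gamma$. Set $\ell(t)=\ell_0e^{-L(t-t_1)}$ and $\omega=1-|x-X(t)|^2/\ell(t)^2$, so that $D_t\omega\le0$. Define
$$u=\theta(t)\,\omega_+^{1/(m-1)},\qquad\theta'=(h-Mq)\,\theta,\qquad q=\theta^{m-1},\qquad\theta(t_1)=\theta_1 .$$
Where $\omega>0$ we have $\Delta u^m\ge-4nqu/\ell^2$, and so
$$\cL_m[u]\le u\,\big(h-Mq+4nq/\ell^2-F(\cdot,u^m)\big).$$
Since $q\le\max\{q(t_1),\Lambda/M\}$, this is negative when $\ell_0$ is small and $M$ and $m$ are large. Thus $\rho_m\ge u$. With $\vartheta(t)=\theta_1\exp\int_{t_1}^th$, the function $q$ is given by
$$\frac1{q(t)}=\vartheta(t)^{1-m}+(m-1)M\int_{t_1}^t\Big(\frac{\vartheta(s)}{\vartheta(t)}\Big)^{m-1}ds .$$
Taking $(m-1)$-th roots gives $\urho[t_2]\ge\min\{\vartheta(t_2),\min_s\vartheta(t_2)/\vartheta(s)\}$. If $h\ge h_0>0$ and $\vartheta(t_2)>1$, then $1/q\le1+M/h_0$ near $t_2$, so $\up[t_2]>0$. Letting $\gamma\to0$ and $\theta_1\to\urho[t_1]$ proves (T2).

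The same barrier with $t_1=0$ and $\theta_1<\rho_{0*}(x)$ gives $\urho(\cdot,0)\ge\rho_{0*}$. If instead we let $q(0)$ be a small constant $q_0$, and $h\ge h_0>0$, then $1/q\le1/q_0+M/h_0$. This gives the last statement of Proposition \ref{prop:half} and completes its proof.

\section{The strict comparison principle}

\begin{proposition}\label{prop:strict}
Let $(\rho_1,p_1)$ be a subsolution for the source $F_1$ and $(\rho_2,p_2)$ a supersolution for the source $F_2$. Suppose that both sources are as in Assumption \ref{ass:coef} and that $F_2\ge F_1+3\eps$ for some $\eps\in(0,1)$. Suppose also that $p_1<p_2$ on $\pa K\times[0,\infty)$, and that at every $x\in\supp\rho_1(\cdot,0)$ either $\rho_1(x,0)<\rho_2(x,0)$ or $p_2(x,0)>0$. Then in $Q$
$$\rho_1\le\rho_2,\qquad p_1\le p_2,\qquad\{\rho_1=1\}\subset\{p_2>0\}.$$
\end{proposition}

\subsection{Two elliptic lemmas}
The first is the usual nondegeneracy for the obstacle problem. The second recovers from Definition \ref{def:visc} the supersolution half of the obstacle problem of \cite{GKM}.

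\begin{lemma}\label{lem:nondeg}
Let $(\rho,p)$ be a subsolution, and let $z_0\in Q$ satisfy $\rho(z_0)=1$ and $F_0(z_0)<0$. Then $\max_{\overline B_r(x_0)}p(\cdot,t_0)\ge cr^2$ for some $c>0$ and all small $r$.
\end{lemma}

\begin{proof}
By (S2) there are $(x_k,t_k)\to z_0$ with $p(x_k,t_k)>0$. Let $c=|F_0(z_0)|/8n$. The maximum of $p(\cdot,t_k)-c|x-x_k|^2$ over $\overline B_r(x_k)$ is positive, and by (S1) it is attained on the boundary. The claim follows by upper semicontinuity.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $(\rho,p)$ be a supersolution with $\rho=1$ in a backward neighborhood of $z_0\in Q$. Then $-\Delta p(\cdot,t_0)\ge F(\cdot,t_0,p)$ at $x_0$ in the viscosity sense, even if $p(z_0)=0$.
\end{lemma}

\begin{proof}
Let $x_0=0$. Suppose that $p(\cdot,t_0)-\vphi$ has a strict local minimum at $0$, where $\vphi$ is a quadratic polynomial with $\Delta\vphi+F(z_0,p(z_0))>0$. By (T1), $p(z_0)=0$. By (T2), $F_0(z_0)\le0$. So $D^2\vphi$ has a unit eigenvector $e$ with positive eigenvalue.

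Minimize $p-\vphi-\eta|x\cdot e|+(t-t_0)^2/\eta$ over a small closed backward neighborhood of $z_0$. As $\eta\to0$, the minimizers satisfy $z_\eta\to z_0$ and $p(z_\eta)\to0$. Choose the sign so that $\pm x_\eta\cdot e\ge0$. Then, up to a constant, $\vphi\pm\eta x\cdot e-(t-t_0)^2/\eta$ touches $p$ from below at $z_\eta$. Its gradient there is not zero: this is clear if $\na\vphi(0)\ne0$, and otherwise its component along $\pm e$ is at least $\eta$. If $p(z_\eta)>0$, this contradicts (T1). If $p(z_\eta)=0$, it contradicts (T3), because $\rho(z_\eta)=1$.
\end{proof}

\subsection{Doubling the variables}
We now prove Proposition \ref{prop:strict}. Fix $T>0$. We call a pair of points $(x,t),(y,s)\in\overline Q$ \emph{bad} if $\rho_1(x,t)=1$ and $p_2(y,s)=0$. This is a closed condition.

By (S2), $\rho_1$ vanishes near $(x,0)$ whenever $x\in\Omega\setminus\supp\rho_1(\cdot,0)$. Hence semicontinuity and compactness give $r_0\in(0,1)$ such that, whenever $|x-y|,|t-s|\le r_0$ and $t+s\le2T$,
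\begin{align}
&p_1(x,t)+r_0\le p_2(y,s)&&\text{if }\dist(x,K)\le r_0,\label{eq:B1}\\
&\rho_1(x,t)\le\rho_2(y,s)\text{ and the pair is not bad}&&\text{if }t,s\le r_0.\label{eq:B2}
\end{align}
We may also assume that
\begin{equation}\label{eq:gap}
F_1(z,q)+2\eps\le F_2(z',q')\qquad\text{if }|z-z'|\le2r_0\text{ and }q'\le q+r_0 .
\end{equation}
In every space-time ball of radius $r_0$, one of the following therefore holds:
$$(-)\quad F_1(\cdot,0)\le-\eps,\qquad\qquad(+)\quad F_2(\cdot,q)\ge\eps\ \text{ for all }q\le r_0 .$$

For $|t-s|\le\delta$ and $t+s\le2T$, define
$$R(t,s)=r(t+s)+\sqrt{\delta^2-(t-s)^2},\qquad r(\mu)=3\delta e^{L(2T-\mu)},$$
with $\delta$ so small that $R\le r_0/10$. Then
\begin{equation}\label{eq:shrink}
-2r'(t+s)>L\,(R(t,s)+\delta).
\end{equation}
Let $\cR$ be the set of pairs with $|t-s|\le\delta$, $t+s\le2T$ and $|x-y|\le R(t,s)$. By \eqref{eq:shrink}, a pair stays in $\cR$ when both points are moved backward along their streamlines for the same length of time.

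Let $\mu$ be the minimum of $t+s$ over the bad pairs in $\cR$, or $\mu=2T$ if there are none. Thus no pair in $\cR$ with $t+s<\mu$ is bad. We call a pair \emph{inner} if
$$t,s>0,\qquad t+s\le\mu,\qquad-\delta<s-t\le\delta,\qquad|x-y|<R(t,s).$$

\subsection{Ordering of the densities and pressures}

\begin{lemma}\label{lem:dens}
If a pair in $\cR$ with $t+s\le\mu$ is not bad, then $\rho_1(x,t)\le\rho_2(y,s)$.
\end{lemma}

\begin{proof}
We may assume that $p_2(y,s)=0$, so that $x,y\in\Omega$ by \eqref{eq:B1}. Let $X$ and $Y$ be the streamlines through the two points. Let $\sigma\le\min\{t,s\}$ be maximal such that $p_2=0$ along $Y$ on $[s-\sigma,s]$. The corresponding pairs are not bad, so $\rho_1<1$ along $X$ on $[t-\sigma,t]$, and $p_1=0$ near this segment. We have
$$\rho_1(X(t-\sigma),t-\sigma)\le\rho_2(Y(s-\sigma),s-\sigma).$$
Indeed, this is \eqref{eq:B2} if $\sigma=\min\{t,s\}$, and otherwise the right hand side equals $1$ by \eqref{eq:nodrop}.

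We apply (S2) from every time in $[t-\sigma,t]$ and use $\rho_1\le1$. This bounds $\rho_1(x,t)$ from above by the minimum appearing in (T2), computed for $\rho_1$ and $F_1$ along $X$. By \eqref{eq:gap}, this is at most the minimum computed for $\rho_2$ and $F_2$ along $Y$, which is at most $\rho_2(y,s)$.
\end{proof}

\begin{lemma}\label{lem:press}
Every inner pair satisfies $p_1(x,t)\le p_2(y,s)$. If moreover $\rho_1(x,t)=1$, then
\begin{equation}\label{eq:hopf}
p_2(y,s)\ge\frac\eps{4n}\big(R(t,s)^2-|x-y|^2\big).
\end{equation}
In particular no inner pair is bad.
\end{lemma}

\begin{proof}
Fix $t$ and $s$, and let $R'<R(t,s)$. Consider an inner pair with $\rho_1(x,t)=1$ and $\dist(x,K)>r_0$. If $(y',s')$ is close to $(y,s)$ and $s'<s$, then the pair $(x,t),(y',s')$ lies in $\cR$ and is not bad, so $p_2(y',s')>0$. By \eqref{eq:nodrop}, $\rho_2=1$ in a backward neighborhood of $(y,s)$. Lemma \ref{lem:sat} then gives
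\begin{equation}\label{eq:super}
-\Delta p_2(\cdot,s)\ge F_2(\cdot,s,p_2)\qquad\text{in }B_{R(t,s)}(x).
\end{equation}

Let $\psi=0$, or $\psi(y)=\frac\eps{4n}(R'^2-|y-\bar x|^2)_+$ for some $\bar x$. Note that $\psi<r_0$. Consider
$$\max_{|x-y|\le R'}\big[p_1(x,t)+\psi(y)-p_2(y,s)\big].$$
We claim that the maximum cannot be positive and attained at a pair with $p_1(x,t)>0$ and $\psi$ smooth near $y$. Indeed, in that case $p_2(y,s)<p_1(x,t)+r_0$, so $\dist(x,K)>r_0$ by \eqref{eq:B1}, and \eqref{eq:super} holds. The function
$$h\mapsto p_1(x+h,t)+\psi(y+h)-p_2(y+h,s)$$
has a local maximum at $h=0$. The maximum principle for semicontinuous functions \cite[Theorem 3.2]{CIL}, together with (S1) and \eqref{eq:gap}, gives
$$-\Delta\psi(y)\ge F_2(y,s,p_2(y,s))-F_1(x,t,p_1(x,t))\ge2\eps .$$
This is false, since $-\Delta\psi\le\eps/2$. The claim with $\psi=0$ proves the first assertion.

We now prove $p_2(\cdot,s)\ge\psi$ when $\rho_1(\bar x,t)=1$. This gives \eqref{eq:hopf} as $R'\to R(t,s)$. By \eqref{eq:B1} we may assume that $\dist(\bar x,K)>r_0$.

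Suppose first that $p_1(\bar x,t)>0$. If the inequality fails, the maximum above is positive. At a maximum point, the first assertion forces $\psi(y)>0$, that is, $|y-\bar x|<R'$. Then $\bar x$ is a competitor for $x$, so $p_1(x,t)\ge p_1(\bar x,t)>0$. This contradicts the claim.

In general we use the alternative in the ball centered at $(\bar x,t)$. In case $(-)$, Lemma \ref{lem:nondeg} shows that $\bar x$ is a limit of points where $p_1(\cdot,t)>0$, and we pass to the limit in the previous case. In case $(+)$, \eqref{eq:super} shows that $p_2(\cdot,s)-\psi$ cannot have a negative minimum in $\overline B_{R'}(\bar x)$.
\end{proof}

\subsection{There is no first contact}
If $\cR$ contains no bad pair, then Lemmas \ref{lem:dens} and \ref{lem:press} with $(y,s)=(x,t)$ prove the proposition up to time $T$. So let $(x_0,t_0),(y_0,s_0)$ be a bad pair in $\cR$ with $t_0+s_0=\mu$. By \eqref{eq:B1} and \eqref{eq:B2}, both points lie in $Q$, and $\dist(x_0,K)>r_0$. Set $R_0=R(t_0,s_0)$. The pair is not inner, so either $s_0=t_0-\delta$ or $|x_0-y_0|=R_0$. We distinguish three cases.

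\medskip

\noindent\emph{Case 1: $s_0=t_0+\delta$ (instantaneous collapse).} Here $|x_0-y_0|=R_0$, and $R(t_0,s)-R_0\sim\sqrt{2\delta(s_0-s)}$ as $s\uparrow s_0$. By \eqref{eq:hopf}, $p_2>0$ on the streamline through $(y_0,s_0)$ just before $s_0$. Hence $\rho_2(y_0,s_0)=1$ by \eqref{eq:nodrop}. Again by \eqref{eq:hopf}, we have $p_2\ge\frac\eps{4n}(R_0^2-|y-x_0|^2)$ in a backward neighborhood of $(y_0,s_0)$. This contradicts (T3).

\medskip

\noindent\emph{Case 2: $s_0=t_0-\delta$ (instantaneous expansion).} Let
$$D_\sigma=\{(x,t):\ t_0-\sigma\le t\le t_0,\ |x-y_0|<R(t,s_0)\}.$$
We have $\pa_tR(t,s_0)\to-\infty$ as $t\uparrow t_0$. So for small $\sigma$, the streamline $X$ through any $(x,t)\in D_\sigma$ stays in $D_{2\sigma}$ on $[t-\sigma,t]$. Since $p_2(y_0,s_0)=0$, we have $\rho_1<1$ in $D_{3\sigma}\cap\{t<t_0\}$. Thus (S2) gives
$$\rho_1(x,t)\le\rho_1(X(t-\sigma),t-\sigma)\,I_1,$$
where $I_1$ is the factor $I(t-\sigma,t)$ for $F_1$ along $X$.

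We use the alternative in the ball centered at $(y_0,s_0)$. In case $(-)$, the right hand side is at most $e^{-\eps\sigma}$. In case $(+)$, let $Y$ be the streamline through $(y_0,s_0)$, and let $I_2$ be the factor $I(s_0-\sigma,s_0)$ for $F_2$ along $Y$. Since $p_2(y_0,s_0)=0$, (T2) gives $\rho_2(Y(s_0-\sigma),s_0-\sigma)\le1/I_2$. Lemma \ref{lem:dens} and \eqref{eq:gap} then give $\rho_1(x,t)\le I_1/I_2\le e^{-2\eps\sigma}$. In both cases
$$\rho_1\le a:=e^{-\eps\sigma}<1\qquad\text{in }D_\sigma .$$
In particular $|x_0-y_0|=R_0$. Let
$$\vphi=M\big(R_0^{-n}-|x-y_0|^{-n}\big)+N(t-t_0),$$
with $M$ so large that $-\Delta\vphi>\Lambda$ for $0<|x-y_0|\le2R_0$, and $\vphi(\cdot,t_0)>1+\sup_{t\le t_0}p_1$ on $\pa B_{2R_0}(y_0)$. For any $N$, and for $t\le t_0$ close enough to $t_0$, the set $\{\vphi<0\}$ lies in $D_\sigma$. Applying (S1) in each time slice gives $p_1\le\vphi_+$ in $B_{2R_0}(y_0)$. Now (S3) gives $(1-a)(N+b\cdot\na\vphi)\le|\na\vphi|^2$ at $(x_0,t_0)$. This is false for large $N$.

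\medskip

\noindent\emph{Case 3: $|s_0-t_0|<\delta$ (finite speed).} Let $d=R(t,s)-|x-y|$, which vanishes at the bad pair and is smooth near it. Set
$$d_1(x,t)=-d(x,t,y_0,s_0),\qquad d_2(y,s)=d(x_0,t_0,y,s).$$
Both functions have unit gradients. Let $W_1=D_td_1(x_0,t_0)$ and $W_2=D_td_2(y_0,s_0)$. By \eqref{eq:shrink},
\begin{equation}\label{eq:W}
W_1-W_2\ge-2r'(\mu)-|b(x_0,t_0)-b(y_0,s_0)|>0 .
\end{equation}
Define $a=\rho_2(y_0,s_0)$ and
$$\alpha=\liminf\frac{p_2(y,s)}{d_2(y,s)}\qquad\text{as }(y,s)\to(y_0,s_0)\text{ with }s\le s_0,\ d_2>0 .$$
By \eqref{eq:hopf}, $\alpha>0$. Applying (T3) to $\alpha'd_2$ for all $0<\alpha'<\alpha$, we get
\begin{equation}\label{eq:alpha}
0<\alpha\le(1-a)W_2 .
\end{equation}
In particular $\alpha<\infty$ and $a<1$. Lemmas \ref{lem:dens} and \ref{lem:press} give, near $(x_0,t_0)$,
\begin{equation}\label{eq:ext}
\rho_1\le a\quad\text{and}\quad p_1=0\qquad\text{in }\{d_1<0,\ t\le t_0\}.
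\end{equation}

It remains to show that the slope of $p_1$ is at most $\alpha$. Given $\alpha'>\alpha$, choose $\gamma\in(0,1)$ small and $M$ large so that
$$\alpha'(1-\gamma)\big(1-(n+1)/M^2\big)>\alpha+\gamma .$$
Let $(y_k,s_k)$ be a sequence realizing the lower limit, and let $h=h_k=d_2(y_k,s_k)\to0$. In the cylinder $C_k=\{|x-x_0|\le Mh,\ t_0-h\le t\le t_0\}$ we have
$$d(x,t,y_k,s_k)=h-d_1(x,t)+o(h),$$
because the $(x,t)$-gradient of $d(\cdot,y_k,s_k)-d(\cdot,y_0,s_0)$ tends to zero. For large $k$, Lemma \ref{lem:press} therefore gives
$$p_1\le p_2(y_k,s_k)\le(\alpha+\gamma)h\qquad\text{in }C_k\cap\{d_1\le(1-\gamma)h\}.$$
Consider
$$\vphi=\alpha'\Big[d_1+\frac{|x-x_0|^2-(n+1)d_1^2}{M^2h}\Big]\qquad\text{on }S=C_k\cap\{0\le d_1\le(1-\gamma)h\}.$$
We have $\vphi\ge0$ in $S$, and $\vphi\ge(\alpha+\gamma)h$ where $|x-x_0|=Mh$ or $d_1=(1-\gamma)h$. Moreover $-\Delta\vphi=2\alpha'/(M^2h)+O(1)>\Lambda$ for large $k$.

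Suppose that $p_1-\vphi$ has a positive maximum in a time slice of $S$. It is then a local maximum in $x$, even if it lies on $\{d_1=0\}$, by \eqref{eq:ext}. This contradicts (S1). Hence $p_1\le\vphi_+$, and $\{\vphi<0\}\subset\{d_1<0\}$, in a backward neighborhood of $(x_0,t_0)$. Now (S3) gives $(1-a)W_1\le\alpha'$. Letting $\alpha'\downarrow\alpha$ and using \eqref{eq:alpha}, we find $W_1\le W_2$. This contradicts \eqref{eq:W}, and Proposition \ref{prop:strict} is proved.

\section{Proofs of Theorems \ref{thm:cp} and \ref{thm:conv}}

\subsection{Proof of Theorem \ref{thm:cp}}\label{sec:proofcp}
For small $\eps>0$, choose continuous functions $0\le\sigma^-\le\sigma^+$, supported in a fixed ball, with $\|\sigma^\pm-\rho_0\|_{L^1}\le\eps$ and $\sigma^\pm>1$ on $\pa K$, such that
\begin{itemize}
\item $\sigma^+>\rho_0^*$ on the support of $\rho_0$;
\item at each point of $\supp\sigma^-$, either $\sigma^-<\rho_{0*}$ or $p_2(\cdot,0)>0$.
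\end{itemize}
This is possible because the envelopes of $\rho_0$ are monotone limits of continuous functions and agree a.e., and because $p_2(\cdot,0)>0$ near $\pa K$. Let $\rho_m^\pm$ solve \eqref{eq:pme} with initial data $\min\{\sigma^\pm,(\pi\pm\eps)^{1/m}\}$, boundary data $f\pm\eps$, and sources
$$\lambda^-=\lambda-\eps,\qquad\lambda^+=\lambda+\eps+2\Lambda(1-t/\eps)_+ .$$
These data satisfy our assumptions, with limit density $\min\{\sigma^\pm,1\}$. The last term in $\lambda^+$ makes the effective source positive at $t=0$. So Proposition \ref{prop:half} gives $\up^+(x,0)>0$ wherever $\sigma^+>1$. Proposition \ref{prop:strict} now applies twice, and gives
\begin{equation}\label{eq:sand}
\rho_1\le\urho^+,\quad p_1\le\up^+,\qquad\orho^-\le\rho_2,\quad\op^-\le p_2,\qquad\{\orho^-=1\}\subset\{p_2>0\}.
\end{equation}

We have $\rho_m^-\le\rho_m^+$ by comparison. Since $\lambda$ is nonincreasing in $p$, the difference $v=\rho_m^+-\rho_m^-$ satisfies
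$$\pa_tv+\div(vb)\le\Delta(p_m^+-p_m^-)+Cv+(\lambda^+-\lambda^-)\rho_m^- .$$
Let $B_{R/2}$ contain all supports up to time $T$. Let $\zeta$ solve $-\Delta\zeta=1$ in $B_R\setminus K$ with zero boundary values. By Hopf's lemma, and because $b=0$ on $\pa K$, we have $|b\cdot\na\zeta|\le C\zeta$ in $B_{R/2}\setminus K$. Testing with $\zeta$ and using Gronwall's lemma, we get for $t\le T$
\begin{equation}\label{eq:L1}
\int_\Omega(\rho_m^+-\rho_m^-)(t)\,\zeta\,dx+\int_0^t\!\!\int_\Omega(p_m^+-p_m^-)\,dx\,ds\le C\eps+o(1)\qquad\text{as }m\to\infty .
\end{equation}
By \eqref{eq:sand}, $\rho_1-\rho_2\le\liminf_m(\rho_m^+-\rho_m^-)$ pointwise, and likewise for the pressures. Fatou's lemma and the limit $\eps\to0$ conclude the proof. \qed

\medskip

The same computation, in which two solutions are compared with the one issued from the maximum of their data, shows that the $L^1$ limit of $(\rho_m,p_m)$ depends only on the $L^1$ limit of the initial densities and the uniform limit of the boundary data. This identifies our limit with that of \cite{GKM}.

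\subsection{Proof of Theorem \ref{thm:conv}}
Proposition \ref{prop:half} and Theorem \ref{thm:cp} give $\op=\up$ a.e., and
\begin{equation}\label{eq:slice}
\orho(\cdot,t)=\urho(\cdot,t)\quad\text{a.e., for every }t>0 .
\end{equation}
So $(\rho_m,p_m)$ converges a.e.\ to the unique viscosity solution, and we can pass to the limit in \eqref{eq:pme}.

By (S1) and $\op\ge0$, the function $\op(\cdot,t)+\Lambda|x|^2/2n$ is subharmonic in $\Omega$ for every $t>0$. By (T1), $\up(\cdot,t)-\Lambda|x|^2/2n$ is superharmonic in $\cP_t$.

\medskip

(a) Let $t$ be such that $\op(\cdot,t)=\up(\cdot,t)$ a.e. The mean value inequalities give equality everywhere in $\cP_t$. The common value is a continuous viscosity solution of $-\Delta p=F$ there, and hence a classical one. Outside $\Sigma_t$ we have $\op=0$. Equality of the half-relaxed limits implies locally uniform convergence.

\medskip

(b) Since $\urho$ is lower semicontinuous, $\rho^*$ is the upper semicontinuous envelope of $\urho$. Thus $\rho^*\le\orho$. At $t=0$ we have $\orho\le\rho_0^*=(\rho_{0*})^*\le\rho^*$, so these are all equal.

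Let $U=\{\rho^*<1\}\cap Q$. By \eqref{eq:slice}, $\op(\cdot,t)=0$ a.e.\ in $U_t$ for every $t$. By the mean value inequality, $\op=0$ everywhere in $U$. Take a point $(X(t),t)\in U$, and let $(\tau,t]$ be the maximal interval on which the streamline stays in $U$. Then $\orho[\tau]=\rho^*[\tau]$, because either $\tau=0$ or both equal $1$. For $\tau<s\le t$, set
$$\theta(s)=\rho^*[\tau]\,I(\tau,s),\qquad\hat\theta(s)=\min\Big\{\theta(s),\ \min_{\tau\le s'\le s}I(s',s)\Big\}.$$
Applying (S2) from each time in $(\tau,s)$ and using upper semicontinuity at $\tau$, we get $\orho[s]\le\hat\theta(s)$. Next choose $z_k\to(X(\tau),\tau)$ with $\urho(z_k)\to\rho^*[\tau]$. Applying (T2) along the streamlines through $z_k$, we get $\rho^*[s]\ge\hat\theta(s)$. Hence $\orho=\rho^*=\hat\theta$ on $(\tau,t]$.

If $\theta$ exceeded $1$, then $\hat\theta=1$ at its maximum point, which is impossible in $U$. So $\theta\le1$, and therefore $\hat\theta=\theta$. This is the stated formula.

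\medskip

(c) By (T2), each point of $\{\urho=1,\ \up=0,\ F_0>0\}$ is followed on its streamline by an interval where $\up>0$. This set therefore meets each streamline in a countable set. It is null by Fubini's theorem, since the flow is bi-Lipschitz. As $\orho=\urho$ a.e., the set $\Gamma\cap\{F_0>0\}$ is null.

Now let $x\in\Sigma_t$ with $F_0(x,t)<0$. Then $\op(\cdot,t)$ is subharmonic near $x$, so
$$\sup_{B_r(x)}\op\le2^n\,\frac{|\{\op(\cdot,t)>0\}\cap B_{2r}(x)|}{|B_{2r}|}\,\sup_{B_{2r}(x)}\op .$$
If $\{\op(\cdot,t)>0\}$ had density zero at $x$, iteration would give $\sup_{B_r(x)}\op=O(r^3)$. This contradicts Lemma \ref{lem:nondeg}. By the Lebesgue density theorem, $\op>0$ a.e.\ in $\Sigma\cap\{F_0<0\}$. As $\op=\up$ a.e., the set $\Gamma\cap\{F_0<0\}$ is null. \qed

\section{Proof of Theorem \ref{thm:reg}}

The limit does not depend on the approximation, so we use the data \eqref{eq:moll}. As in Section \ref{sec:limits}, we may take $\rho_m$ positive and classical. Fix $T>0$ and a ball $B\Subset\Omega$. It is enough to prove the estimates in smaller concentric balls. We write $g=|\na p|$.

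\subsection{The dissipation estimate}

\begin{lemma}\label{lem:diss}
There is a constant $C_1$ such that, for a.e.\ $t\in(0,T)$, $\kappa_t=\Delta g+C_1$ is a nonnegative measure in $\cP_t$, and
$$\cE(t):=1+\kappa_t(\cP_t\cap B)+\int_Bg^2\,dx\qquad\text{satisfies}\qquad\int_0^T\cE(t)\,dt<\infty .$$
Moreover, for a.e.\ $t$ there are functions $q_j\ge0$, each vanishing outside a closed subset of $\cP_t$, such that $q_j\to p(\cdot,t)$ weakly in $H^1(B)$ and a.e.
\end{lemma}

\begin{proof}
Multiplying the equation by $p_m\phi$, with $\phi\in C_c^\infty(\Omega\times[0,\infty))$, gives
$$\iint\phi|\na p_m|^2=\iint\Big(\tfrac12p_m^2\Delta\phi+F\rho_mp_m\phi\Big)+O(1/m).$$
So $\na p_m$ is bounded in $L^2_{loc}(\Omega\times[0,\infty))$. If $\phi$ is supported in $\cP\cap Q$, where $-\Delta p=F$, the right hand side converges to $\iint\phi g^2$. Hence
\begin{equation}\label{eq:strong}
\na p_m\to\na p\qquad\text{and}\qquad\na\rho_m=\frac{\na p_m}{m\rho_m^{m-1}}\to0\qquad\text{in }L^2_{loc}(\cP\cap Q).
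\end{equation}

We differentiate $D_t\rho_m=\Delta p_m+F\rho_m$ in a direction $e$. The derivatives $\pa_e\rho_m$ and $\pa_ep_m$ have the same sign, and $F$ is nonincreasing in $p$. So Kato's inequality gives
$$D_t|\pa_e\rho_m|\le\Delta|\pa_ep_m|+C(|\na\rho_m|+1).$$
Averaging over $e\in\mathbb S^{n-1}$, we find for a large constant $C_1$ that
$$\kappa^m:=\Delta|\na p_m|-D_t|\na\rho_m|+C_1(|\na\rho_m|+1)\ge0 .$$
We test this measure with
$$\phi=\chi(x)\,\vartheta(|x|+\|b\|_\infty t)\,\vartheta(t)\,e^{-C_2t}.$$
Here $\vartheta$ is a nonincreasing cutoff which equals $1$ on a long interval. The cutoff $\chi$ vanishes near $K$ and equals $1$ outside a thin neighborhood of $K$. By the boundary condition, we can take this neighborhood so thin that $\up$ is bounded below in it for all relevant times. For $C_2$ large, $D_t\phi+(\div b+C_1)\phi\le C|\na\chi|$, and therefore
$$\iint\phi\,d\kappa^m\le\int\phi(\cdot,0)|\na\rho_m^0|+\iint_{\supp\phi}\Big(|\na p_m||\Delta\phi|+C|\na\chi||\na\rho_m|+C_1\phi\Big)\le C .$$
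We used that $\rho_0\in BV$, and that $|\na\rho_m|\le C|\na p_m|$ on the support of $\na\chi$.

By \eqref{eq:strong}, $\kappa^m\to\Delta g+C_1$ in $\mathcal D'(\cP\cap Q)$. So this distribution is a nonnegative measure with finite mass in $\cP\cap(B\times(0,T))$. For a.e.\ $t$, Kato's inequality for $-\Delta p=F$ shows in the same way that $\kappa_t\ge0$. Testing with functions increasing to the indicator of $\cP\cap(B\times(0,T))$ gives the bound on $\cE$.

For the last statement, let $p^\eps=\lim_mp_m^-$, where $p_m^-$ is constructed as in Section \ref{sec:proofcp} with $(\rho_1,p_1)=(\orho,\op)$ and $(\rho_2,p_2)=(\urho,\up)$. By \eqref{eq:sand}, $p^\eps$ vanishes outside the closed set $\{\orho^-=1\}$, whose slices at positive times lie in $\cP_t$. By \eqref{eq:L1}, $p^\eps\to p$ in $L^1$. The energy estimate above is uniform in $\eps$. By Fatou's lemma, for a.e.\ $t$ a suitable sequence $p^{\eps_j}(\cdot,t)$ is bounded in $H^1(B)$ and converges to $p(\cdot,t)$ a.e.
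\end{proof}

From now on we fix a time $t$ for which Lemma \ref{lem:diss} and Theorem \ref{thm:conv}(a) hold, with $\cE=\cE(t)<\infty$ and $p(\cdot,t)=0$ a.e.\ outside $\cP_t$. The function $h=\Delta p=-F(\cdot,t,p)$ is locally Lipschitz in $\cP_t$, so $p\in W^{3,q}_{loc}(\cP_t)$ for all $q<\infty$. Where $g>0$, set
$$\nu=\frac{\na p}g,\qquad\cD=\frac{|D^2p|^2-|\na g|^2}g,\qquad E=\na g-h\nu .$$
The function $\cD$ is the quantity of \cite{SZ}. Where $g=0$ we have $D^2p=0$ a.e., and we set $\cD=0$ and $E=0$. In $\{g>0\}$ we have $\Delta g=\cD+\nu\cdot\na h\ge\cD-L$. Taking $C_1\ge L$, we obtain
\begin{equation}\label{eq:D}
\int_{\cP_t\cap B}\cD\,dx+|\Delta g|(\cP_t\cap B)\le C\cE .
\end{equation}
In an orthonormal frame with $e_n=\nu$, we have $g\cD=\sum_{i<n}\sum_jp_{ij}^2$ and $p_{nn}-h=-\sum_{i<n}p_{ii}$. Hence
\begin{equation}\label{eq:hess}
|D^2p-h\,\nu\otimes\nu|^2\le Cg\cD,\qquad|E|^2\le Cg\cD,\qquad g\,\div\nu=-E\cdot\nu .
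\end{equation}
In particular $\int_{\cP_t\cap B}|D^2p|\le C\cE$. Below, $\phi\in C_c^\infty(B)$ is a cutoff with $0\le\phi\le1$.

\subsection{Proof of part (a)}
Let $\Theta=\phi\min\{p/\eta,1\}$. The functions $\phi\min\{q_j/\eta,1\}$ have compact support in $\cP_t$, and they converge to $\Theta$ weakly in $H^1$ and boundedly a.e. Passing to the limit in the product rule, we get
$$D(\Theta\na p)=\Theta D^2p+\na p\otimes\na\Theta\qquad\text{in }\mathcal D'(\RR^n).$$
Taking the trace and integrating gives $\eta^{-1}\int_{\{p<\eta\}}\phi g^2\le C\cE$. Letting $\eta\to0$, we obtain in $B$
$$D\na p=\chi_{\cP_t}D^2p\,dx+S,\qquad S=\lim_{\eta\to0}\frac1\eta\,\chi_{\{p<\eta\}}\na p\otimes\na p\,dx .$$
Here $S$ is a measure with values in the nonnegative symmetric matrices, and $\int\phi\,d|S|\le C\cE$. This proves the bound on $D^2p$.

The measure $S$ vanishes in $\cP_t$. It is singular, because $\na p=0$ a.e.\ outside $\cP_t$, so that the approximate differential of $\na p$ vanishes a.e.\ there.

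We check that $S$ has no Cantor part. Since $\phi p\in H_0^1(\cP_t)$, the function $p$ has Lebesgue value $0$ at quasi-every point of $B\setminus\cP_t$, and hence at $\cH^{n-1}$-a.e.\ such point. Suppose that $\na p$ has an approximate limit $\xi$ at such a point $x$. By the Poincar\'e inequality, the mean of $|p(y)-\xi\cdot(y-x)|$ over $B_r(x)$ is $o(r)$. As $p\ge0$, this forces $\xi=0$. The Cantor part of the derivative of a $BV$ function charges neither sets that are $\sigma$-finite for $\cH^{n-1}$, nor the set where the approximate limit is zero \cite[Proposition 3.92]{AFP}. So it vanishes.

Thus $S=[\na p]\otimes\nu_{J_t}\,\cH^{n-1}\llcorner J_t$, and $J_t$ is countably rectifiable \cite[Theorem 3.78]{AFP}. Since $S$ is symmetric and nonnegative, its trace is $|[\na p]|\,\cH^{n-1}\llcorner J_t$. Therefore
$$\Delta p=-F\chi_{\{p>0\}}+|[\na p]|\,\cH^{n-1}\llcorner J_t .$$
Inserting this in $D_t\rho=\Delta p+F\rho$ gives \eqref{eq:law}.

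\subsection{Proof of part (b)}
Choose $c,\eta_0>0$, independent of $t\in[t_1,t_2]$, such that $|h|\ge2c$ in the open set $V=\cP_t\cap B\cap\{p<2\eta_0\}$, and $h$ has a constant sign $\varsigma$ there. In $V$ we define
$$w=\frac{4\Lambda p}{g^2},\qquad\beta=\min\{w,1\},\qquad Z=\beta\,\varsigma\,\na g+(1-\beta)\,c\,\nu .$$
The function $\beta$ is locally Lipschitz and equals $1$ near $\{g=0\}$. Roughly speaking, $Z$ is $c\nu$ on an advancing front and $\na g$ on a receding one.

In $\{w<1\}$ we have
$$g\na w=(4\Lambda-2wh)\nu-2wE,\qquad\varsigma\na g-c\nu=(|h|-c)\nu+\varsigma E,$$
where $2\Lambda\le4\Lambda-2wh\le6\Lambda$ and $c\le|h|-c\le\Lambda$. Using \eqref{eq:hess}, we get
\begin{align*}
g\,(\div Z-\varsigma\beta\Delta g)&=g\na w\cdot(\varsigma\na g-c\nu)-c(1-w)\,E\cdot\nu\\
&\ge2\Lambda c-9\Lambda|E|-2|E|^2\ \ge\ -C|E|^2\ \ge\ -Cg\cD .
\end{align*}
On $\{w\ge1\}$ we have $\na\beta=0$ a.e., and only the term $\varsigma\Delta g$ remains. Hence
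\begin{equation}\label{eq:divZ}
\div Z\ge-|\Delta g|-C\cD\qquad\text{in }V .
\end{equation}
The inequality $\beta g^2\le4\Lambda p$ and \eqref{eq:hess} give $\beta^2|E|^2\le C\cD$, so $\|Z\|_{L^2(V)}^2\le C\cE$. They also give
\begin{equation}\label{eq:flux}
Z\cdot\na p\ge cg-\beta|E|g\ge cg-C(p\,g\,\cD)^{1/2}\ge\frac c2\,g-Cp\,\cD .
\end{equation}

Let $\phi_0=\phi\,(1-p/\eta_0)_+$. The functions $\phi_0\min\{q_j/\eta,1\}$ take values in $[0,1]$ and have compact support in $V$. We use them, after mollification, as test functions in \eqref{eq:divZ}. Letting $j\to\infty$ and using \eqref{eq:D}, we get
$$\int_VZ\cdot\na\big(\phi_0\min\{p/\eta,1\}\big)\,dx\le C\cE .$$
The term in which the derivative falls on $\phi_0$ is bounded by $C\|Z\|_{L^2}(1+\|g\|_{L^2})\le C\cE$. With \eqref{eq:flux} and \eqref{eq:D}, this leaves
$$\frac1\eta\int_{\{p<\eta\}}\phi_0\,|\na p|\,dx\le C\cE\qquad\text{for }0<\eta<\eta_0/2 .$$
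So $\min\{p/\eta,1\}$ has total variation at most $C\cE(t)$ in any ball where $\phi=1$. As $\eta\to0$, it converges in $L^1$ to $\chi_{\{p(\cdot,t)>0\}}$. Lower semicontinuity of the total variation and Lemma \ref{lem:diss} give the perimeter bound. Finally, by Theorem \ref{thm:conv}(c), the sets $\Sigma_t$ and $\{p(\cdot,t)>0\}$ agree a.e.\ in $B$ for a.e.\ $t\in[t_1,t_2]$. \qed

\appendix
\section{Tumor growth with nutrient}

The model of \cite{PQV,DP} couples the cell density to a nutrient $c_m$ in $\RR^n$:
$$\begin{cases}
\pa_t\rho_m-\div(\rho_m\na P_m)=\rho_m\,G(P_m,c_m),\qquad P_m=\frac m{m-1}\rho_m^{m-1},\\
\pa_tc_m-\Delta c_m=(c_B-c_m)H_1(P_m)-\rho_mH_2(c_m).
\end{cases}$$
The growth rate $G$ is Lipschitz and decreasing in the pressure. It is negative when the nutrient is scarce, which allows a necrotic core to form. Under the assumptions of \cite{PQV}, $P_m$ and $c_m$ are uniformly bounded, and $c_m$ converges to a limit $c$.

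\begin{proposition}
Assume in addition that the initial densities satisfy Assumption \ref{ass:init}, and that the initial nutrient is a fixed Lipschitz function. Then, on every bounded time interval, the conclusions of Theorem \ref{thm:conv} hold with $b=0$ and $F=G(p,c(x,t))$. If $\rho_0\in BV$, so do those of Theorem \ref{thm:reg}.
\end{proposition}

\begin{proof}
The right hand side of the heat equation for $c_m$ is uniformly bounded. So $c_m$ is uniformly Lipschitz in $x$ and $\frac12$-H\"older in $t$ on bounded time intervals, and it converges locally uniformly. After truncating $G$ for large pressures and freezing $c$ after a given time, $\lambda=G(p,c)$ satisfies Assumption \ref{ass:coef}.

The density solves \eqref{eq:pme} with the source $\lambda_m=G(\frac m{m-1}p^{1-1/m},c_m)$, which is nonincreasing in $p$ and converges locally uniformly to $\lambda$. All the differential inequalities of Section \ref{sec:limits} are stable under such a perturbation. Hence the half-relaxed limits are a subsolution and a supersolution for $\lambda$. Given Theorem \ref{thm:cp}, this is all that the proof of Theorem \ref{thm:conv} uses. Theorem \ref{thm:reg} concerns only the limit, which is the unique viscosity solution for $\lambda$.
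\end{proof}

\end{document}
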